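\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[subsection]{Theorem}
\newtheorem{proposition}[subsection]{Proposition}
\newtheorem{lemma}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[subsection]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\newcommand\E{\mathbb{E}}
\newcommand\Z{\mathbb{Z}}
\newcommand\Q{\mathbb{Q}}
\newcommand\R{\mathbb{R}}
\newcommand\C{\mathbb{C}}
\newcommand\fg{\mathfrak{g}}
\newcommand\fh{\mathfrak{h}}
\newcommand\eps{\varepsilon}
\newcommand\id{\operatorname{id}}
\newcommand\nil{{\operatorname{nil}}}
\newcommand\sml{{\operatorname{sml}}}
\newcommand\unf{{\operatorname{unf}}}
\newcommand\Grow{\mathcal{F}}

\begin{document}

\title{A short proof of the arithmetic regularity lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

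\begin{abstract}
The arithmetic regularity lemma of Green and Tao writes any $f:[N]\to[0,1]$ as the sum of an irrational virtual nilsequence, a term small in $L^2$, and a term extremely small in $U^{s+1}$. We give a short deduction of the full statement from the inverse theorem for the Gowers norms. The structured term is an almost closest nilsequence to $f$, and it is put in irrational form by solving one triangular system of equations in a Lie algebra. The argument needs no partitions, no descent through subnilmanifolds and no auxiliary growth functions.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Szemer\'edi's regularity lemma \cite{sz} reduces many questions about dense graphs to questions about objects of bounded size. Green \cite{green} found a Fourier-analytic counterpart for abelian groups, and Green and Tao \cite{gt} obtained a version of every order $s$ for functions on $[N]:=\{1,\dots,N\}$. There the bounded object is a nilmanifold, and the function is modelled along an orbit satisfying a Diophantine condition called \emph{irrationality}. It is this condition that allows patterns to be counted.

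This paper gives a simpler proof of that result, the main theorem of \cite{gt}. As in the original, the inverse theorem for the Gowers norms is taken as input. Beyond it we use only the basic theory of nilpotent Lie groups, chiefly the Baker--Campbell--Hausdorff formula.\vspace{11pt}

\textsc{The theorem.} We state the result first and give the definitions afterwards. By a \emph{growth function} we mean an increasing $\Grow:\R^+\to\R^+$ such that $\Grow(M)\geq M$ throughout.

\begin{theorem}[Arithmetic regularity {\cite[Theorem 1.2]{gt}}]\label{main}
Fix an integer $s\geq1$, a real $\eps>0$ and a growth function $\Grow$. For every $N\geq 1$ and every $f:[N]\to[0,1]$ one can find $M=O_{s,\eps,\Grow}(1)$ and $f_\nil,f_\sml,f_\unf:[N]\to[-1,1]$ such that
\[ f=f_\nil+f_\sml+f_\unf \]
and the following hold.
\begin{itemize}
\item[(i)] $f_\nil$ is an $(\Grow(M),N)$-irrational virtual nilsequence at scale $N$, of degree $\leq s$ and complexity $\leq M$.
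\item[(ii)] $\|f_\sml\|_2\leq\eps$.
\item[(iii)] $\|f_\unf\|_{U^{s+1}[N]}\leq1/\Grow(M)$.
\item[(iv)] Both $f_\nil$ and $f_\nil+f_\sml$ are $[0,1]$-valued.
\end{itemize}
\end{theorem}

All terms have the meaning given to them in \cite{gt}. Thus $\|f\|_2^2:=\E_{n\in[N]}|f(n)|^2$, and for real $f$, extended by zero to $\Z$,
\[ \|f\|_{U^{s+1}[N]}^{2^{s+1}}:=\frac{S(f)}{S(1_{[N]})},\qquad S(f):=\sum_{n\in\Z,\ a\in\Z^{s+1}}\ \prod_{\omega\in\{0,1\}^{s+1}}f(n+\omega\cdot a). \]

\begin{definition}[Nilmanifolds]
A \emph{filtered nilmanifold} $G/\Gamma$ of degree $\leq s$ is given by a connected, simply connected nilpotent Lie group $G$ (possibly trivial), a discrete subgroup $\Gamma$, a filtration and a Mal'cev basis. The \emph{filtration} is a chain of closed connected subgroups $G=G_{(0)}=G_{(1)}\geq G_{(2)}\geq\cdots$, trivial beyond $G_{(s)}$, such that $[G_{(i)},G_{(j)}]\subseteq G_{(i+j)}$ and $\Gamma\cap G_{(i)}$ is cocompact in $G_{(i)}$. Write $\fg,\fg_i$ for the Lie algebras of $G,G_{(i)}$. The \emph{Mal'cev basis} is a basis $X_1,\dots,X_m$ of $\fg$ with rational structure constants, such that each $\fg_i$ is spanned by a final segment and
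\[ \Gamma=\{e^{t_1X_1}\cdots e^{t_mX_m}:t_1,\dots,t_m\in\Z\}. \]
(Every final segment then spans an ideal, since $[\fg,\fg_i]\subseteq\fg_{i+1}$.) The \emph{complexity} is $\leq M$ if the dimension, the degree and the heights of the structure constants are at most $M$.
\end{definition}

The basis determines a metric on $G/\Gamma$ \cite[Definition 2.2]{gt-orbits}. All that matters here is that it is bi-Lipschitz equivalent to a smooth Riemannian metric. Lipschitz norms include the supremum norm.

\begin{definition}[Nilsequences]
Put $\partial_ag(n):=g(n+a)g(n)^{-1}$. A map $g:\Z\to G$ is a \emph{polynomial sequence} if $\partial_{a_1}\cdots\partial_{a_i}g$ takes values in $G_{(i)}$ for all $i\geq0$ and $a_1,\dots,a_i\in\Z$. Suppose that $g$ is such a sequence and that $G/\Gamma$ has degree $\leq s$ and complexity $\leq M$. The functions on $[N]$ of the forms
\[ n\mapsto F(g(n)\Gamma)\qquad\text{and}\qquad n\mapsto F(g(n)\Gamma,\,n\bmod q,\,n/N) \]
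are called respectively \emph{nilsequences} and \emph{virtual nilsequences at scale $N$}, of degree $\leq s$ and complexity $\leq M$. Here $1\leq q\leq M$, and $F$ is a complex function of Lipschitz norm at most $M$ on $G/\Gamma$, respectively on $G/\Gamma\times\Z/q\Z\times\R$.
\end{definition}

Each polynomial sequence has a unique Taylor expansion (see Lemma \ref{poly})
\begin{equation}\label{taylor}
g(n)=g_0g_1^{\binom n1}\cdots g_s^{\binom ns},\qquad g_i\in G_{(i)}.
\end{equation}

\begin{definition}[Irrationality]
For $1\leq i\leq s$, an \emph{$i$-horizontal character} is a continuous homomorphism $\xi:G_{(i)}\to\R$ which is integer-valued on $\Gamma\cap G_{(i)}$ and kills $G_{(i+1)}$ and all the $[G_{(j)},G_{(i-j)}]$, $0\leq j\leq i$. Its \emph{complexity} is $\sum_{X_j\in\fg_i}|\xi(e^{X_j})|$. The sequence \eqref{taylor}, and any virtual nilsequence formed from it, is \emph{$(A,N)$-irrational} if
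\[ \|\xi(g_i)\|_{\R/\Z}\geq A/N^i \]
for each $1\leq i\leq s$ and each nonzero $i$-horizontal character $\xi$ of complexity at most $A$.
\end{definition}

\textsc{The method.} There are two ideas. First, the average of two $[0,1]$-valued nilsequences is another one. By the parallelogram law, two such nilsequences which are both almost closest to $f$ must be close to each other. We take one as $f_\nil$, improve it until its difference from $f$ is uniform, and take the change as $f_\sml$.

Second, we write a polynomial sequence, normalised at $0$, as $e^{p(n)}$ with $p$ an ordinary $\fg$-valued polynomial, and solve
\[ e^{p(n)}=e^{\beta(n)}e^{h(n)}e^{\gamma(n)} \]
for a slowly varying $\beta$, a rational $\gamma$, and an $h$ with independent frequencies. The coefficient of $n^i$ gives the equation $\beta_i+h_i+\gamma_i=p_i-R_i$, in which $R_i$ involves only lower coefficients. So all three factors are found by splitting $s$ vectors in turn, and no coefficient is ever revised. Only then do we construct a nilmanifold, namely the one generated by $h$. On it $e^h$ is automatically irrational.\vspace{11pt}

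\textsc{Relation to earlier work.} The proof in \cite[\S2]{gt} also has an analytic and an algebraic stage. The first turns nilsequences into partitions by means of the Hardy--Littlewood maximal inequality and runs two nested energy increments. The second removes one horizontal character at a time, passing at each step to a new filtered subnilmanifold, and relies on results from \cite{gt-orbits} on products of polynomial, smooth and rational sequences. Auxiliary growth functions link the steps. None of this is needed below. We do keep the shape of the factorisation, which comes from \cite{gt-orbits}, and we follow \cite{gt} in normalising at $0$ and in absorbing the outer factors into the Lipschitz function.

Partitions have been avoided in regularity lemmas before. Lov\'asz and Szegedy \cite{ls} use near-best approximation in Hilbert space, and Gowers \cite{gowers} uses the Hahn--Banach theorem. Our Lemma \ref{improve} is the truncation argument of Trevisan, Tulsiani and Vadhan \cite{ttv}, in the stepwise form found in Dwork and Tankala \cite{dt}, who also obtain two nearby approximants by a further iteration. Our use of the parallelogram law is the textbook one for nearest points of convex sets.

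On the algebraic side the closest work is Altman's \cite{altman}. He works with monomial coefficients in the Lie algebra, proves factorisations with a ``linearly irrational'' middle term, and shows in the qualitative setting that such a term is irrational for a suitable filtration. We use all of these ideas. At a finite scale $N$, where he obtains polynomial bounds, he reduces a sequence of subspaces repeatedly and keeps track of two notions of irrationality. Green, Tao and Ziegler \cite{gtz} use ultralimits to suppress parameters, as we use subsequences; their factorisation is by descent to a minimal subgroup, and gives equidistribution. Lemma \ref{split} is standard, and versions of it appear in \cite{gtz} and in Eberhard's account \cite{eberhard} of the case $s=1$. The main point of the present paper is that, because the system above is triangular, this abelian lemma already yields the factorisation for every $s$.

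Theorem \ref{main} asserts no explicit bound on $M$, and our compactness argument supplies none. The counting lemma of \cite{gt} is a separate result, which we do not reprove.

\section{Proof of the regularity lemma}\label{sec-main}

From now on $s$ is fixed, all nilsequences have degree $\leq s$, and implied constants may depend on $s$. Let $\kappa(y):=\max(0,\min(y,1))$.

We record two consequences of the definitions. A filtered nilmanifold is determined by its structure constants and the dimensions of the $\fg_i$, so up to isomorphism only finitely many have complexity $\leq K$. Also, if $u,v$ are real nilsequences of complexity $\leq K$ and $a,b\in[-1,1]$, then $\kappa(au+bv)$ is a nilsequence of complexity $O_K(1)$: use the product nilmanifold, interleaving the two bases according to the filtration.

Here is the external input.

\begin{theorem}[Inverse theorem]\label{inverse}
For each $\delta>0$ there is $\eta=\eta(s,\delta)\in(0,1]$ with the following property. If $f:[N]\to[-1,1]$ and $\|f\|_{U^{s+1}[N]}\geq\delta$, then $\E_{n\in[N]}f(n)\psi(n)\geq\eta$ for some nilsequence $\psi:[N]\to[-1,1]$ of complexity $O_\delta(1)$.
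\end{theorem}

This is classical for $s=1$, is proved in \cite{gt-u3} for $s=2$, and is \cite[Theorem 1.3]{gtz} for $s\geq3$; see also \cite{lss}. It is usually stated with complex $\psi$. Multiplying by a constant and taking the real part gives the form above.

\begin{lemma}[Improving an approximation]\label{improve}
Let $f,u:[N]\to[0,1]$, where $u$ is a nilsequence of complexity $\leq K$, and let $\delta>0$. There is a nilsequence $v:[N]\to[0,1]$ of complexity $O_{K,\delta}(1)$ such that
\[ \|f-v\|_2\leq\|f-u\|_2\qquad\text{and}\qquad\|f-v\|_{U^{s+1}[N]}\leq\delta. \]
\end{lemma}

\begin{proof}
Start with $v=u$. While $\|f-v\|_{U^{s+1}[N]}>\delta$, apply Theorem \ref{inverse} to $f-v$ and replace $v$ by $\kappa(v+\eta\psi)$. Since $f$ is $[0,1]$-valued,
\[ \|f-\kappa(v+\eta\psi)\|_2^2\leq\|f-v-\eta\psi\|_2^2\leq\|f-v\|_2^2-\eta^2. \]
Hence there are at most $\eta^{-2}$ replacements.
\end{proof}

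The algebraic part of the argument is the following statement, which is proved in \S\ref{sec-irr}. Note that $M$ does not depend on $A$.

\begin{proposition}[Irrationality along a subsequence]\label{irr}
Let $u_k:[N_k]\to\C$, $k=1,2,\dots$, be nilsequences of bounded complexity. After passing to a subsequence, there is an $M\geq 1$ such that, for each $A>0$ and all sufficiently large $k$, the function $u_k$ is an $(A,N_k)$-irrational virtual nilsequence at scale $N_k$ of complexity $\leq M$.
\end{proposition}

\begin{proof}[Proof of Theorem \ref{main}, assuming Proposition \ref{irr}]
Suppose that the theorem fails for some $\eps$ and $\Grow$. Then for each $k$ there is an $f_k:[N_k]\to[0,1]$ having no decomposition of the required kind with $M\leq k$. Put
\[ E:=\inf_{(u_k)}\ \liminf_{k\to\infty}\|f_k-u_k\|_2^2, \]
where $(u_k)$ ranges over all sequences of nilsequences $u_k:[N_k]\to[0,1]$ of bounded complexity. Choose such a sequence and an infinite set $I$ with
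\[ \|f_k-u_k\|_2^2\leq E+\eps^2/8\qquad(k\in I). \]
By Proposition \ref{irr} we may shrink $I$, keeping it infinite, and find $M$ such that $u_k$ satisfies (i) for all $k\in I$.

For every $k$, let $v_k$ be given by Lemma \ref{improve} applied to $f_k$ and $u_k$ with $\delta=1/\Grow(M)$. The midpoints $w_k:=(u_k+v_k)/2$ are $[0,1]$-valued nilsequences of bounded complexity, so $\|f_k-w_k\|_2^2\geq E-\eps^2/8$ for all large $k$. For large $k\in I$ the parallelogram law gives
\begin{align*}
\|v_k-u_k\|_2^2&=2\|f_k-u_k\|_2^2+2\|f_k-v_k\|_2^2-4\|f_k-w_k\|_2^2\\
&\leq4(E+\eps^2/8)-4(E-\eps^2/8)=\eps^2.
\end{align*}
Thus $f_\nil:=u_k$, $f_\sml:=v_k-u_k$ and $f_\unf:=f_k-v_k$ take values in $[-1,1]$ and satisfy (i)--(iv). Once $k\geq M$, this contradicts the choice of $f_k$.
\end{proof}

\section{Proof of the irrationality proposition}\label{sec-irr}

In this section we suppress the index $k$. Objects may depend on $k$ unless they are called \emph{fixed}. Implied constants are fixed, and limits are taken as $k\to\infty$. We do not assume that $N\to\infty$.\vspace{11pt}

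\textsc{Splitting a vector.} For fixed $d\geq0$, call real numbers $\theta_1,\dots,\theta_d$ \emph{independent at scale $L$} if
\[ L\,\|a_1\theta_1+\dots+a_d\theta_d\|_{\R/\Z}\to\infty\qquad\text{for every fixed nonzero }a\in\Q^d. \]
This property passes to subsequences.

\begin{lemma}[Splitting]\label{split}
Let $m$ be fixed, let $x\in\R^m$ and let $L\geq1$. Along a subsequence we can write
\begin{equation}\label{eq-split}
x=\beta+\sum_{j=1}^d\theta_jY_j+\gamma,\qquad\beta=O(1/L),\quad\gamma\in D^{-1}\Z^m,
\end{equation}
where the integers $d\geq 0$, $D\geq 1$ and the vectors $Y_j\in\Q^m$ are fixed, and $\theta_1,\dots,\theta_d$ are independent at scale $L$.
\end{lemma}

\begin{proof}
If independence is not required, the standard basis gives such a representation. Among all these representations, along all subsequences, choose one with $d$ least. Suppose that independence fails for some $a$, say with $a_d\neq0$. Along a further subsequence $\sum_ja_j\theta_j=b+z$ with $b=O(1/L)$ and $z\in\Z$. Then
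\[ x=\Big(\beta+\frac b{a_d}Y_d\Big)+\sum_{j<d}\theta_j\Big(Y_j-\frac{a_j}{a_d}Y_d\Big)+\Big(\gamma+\frac z{a_d}Y_d\Big), \]
contrary to the minimality of $d$.
\end{proof}

\textsc{Factorising a polynomial.} Let $G/\Gamma$ be a fixed filtered nilmanifold, and identify $\fg$ with $\R^m$ using its Mal'cev basis. The exponential map is a diffeomorphism, and the Baker--Campbell--Hausdorff formula \cite[\S1.2]{cg} states that
\begin{equation}\label{bch}
x*y:=\log(e^xe^y)=x+y+\tfrac12[x,y]+\cdots,
\end{equation}
where the terms after $x+y$ form a finite rational combination of iterated brackets in $x$ and $y$. Let
\[ P(\fg):=\Big\{p(t)=\sum_{i=0}^sp_it^i:\ p_i\in\fg_i\Big\}. \]
As $[\fg_i,\fg_j]\subseteq\fg_{i+j}$, this is a Lie algebra under the pointwise bracket. By \eqref{bch} it is therefore a group under pointwise $*$. The polynomial sequences in $G$ are exactly the maps $n\mapsto e^{p(n)}$ with $p\in P(\fg)$; this standard fact is proved in Lemma \ref{poly}.

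\begin{lemma}[Factorisation]\label{factor}
Let $N\geq1$, and let $p\in P(\fg)$ have $p_0=0$. Along a subsequence, $p=\beta*h*\gamma$, where $\beta,h,\gamma\in P(\fg)$ have no constant term and, for $1\leq i\leq s$,
\[ \beta_i=O(N^{-i}),\qquad h_i=\sum_{j=1}^{d_i}\theta_{ij}Y_{ij},\qquad\gamma_i\in D^{-1}\Z^m. \]
Here the integers $D,d_i$ and the vectors $Y_{ij}\in\fg_i\cap\Q^m$ are fixed, and $\theta_{i1},\dots,\theta_{id_i}$ are independent at scale $N^i$.
\end{lemma}

\begin{proof}
For any $\beta,h,\gamma\in P(\fg)$ without constant term, \eqref{bch} gives
\[ (\beta*h*\gamma)_i=\beta_i+h_i+\gamma_i+R_i, \]
where $R_i\in\fg_i$ is the contribution of the brackets. A bracket has at least two entries, each divisible by $t$, so $R_i$ depends only on coefficients of degree less than $i$. For $i=1,\dots,s$ in turn, define $\beta_i,h_i,\gamma_i$ by applying Lemma \ref{split} to $p_i-R_i$ in the coordinate subspace $\fg_i$, with $L=N^i$. Finally let $D$ be the product of the $s$ denominators obtained.
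\end{proof}

\emph{Example.} No estimate for $R_i$ is needed, and it may supply new frequencies. In the Heisenberg algebra, with $[X_1,X_2]=X_3$, let $p(t)=(\sqrt2X_1+X_2/N)t$ and $N\to\infty$. We take $\beta_1=X_2/N$ and $h_1=\sqrt2X_1$. Then $R_2=-X_3/(\sqrt2N)$, and
\[ p(t)=\Big(\frac tNX_2\Big)*\Big(\sqrt2\,tX_1+\frac{t^2}{\sqrt2N}X_3\Big). \]
The new frequency $1/(\sqrt2N)$ is independent at scale $N^2$.\vspace{11pt}

\textsc{The new nilmanifold.} We now prove Proposition \ref{irr}. Passing to a subsequence, we have $u(n)=F(g(n)\Gamma)$ with $G/\Gamma$ fixed and $F$ of Lipschitz norm $O(1)$. Write $g(0)=c\lambda$, with $c$ in a fixed compact set and $\lambda\in\Gamma$. The group $P(\fg)$ contains the constants, so $c^{-1}g(n)\lambda^{-1}=e^{p(n)}$ with $p\in P(\fg)$ and $p_0=0$. Lemma \ref{factor} gives, along a subsequence,
\begin{equation}\label{u-form}
u(n)=F\big(ce^{\beta(n)}e^{h(n)}e^{\gamma(n)}\Gamma\big).
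\end{equation}

Give the symbol $Y_{ij}$ weight $i$, and give an iterated bracket of these symbols the sum of the weights of its entries. A single symbol counts as a bracket of length one. Let $\fh_i\subseteq\fg$ be the real span of the brackets of weight at least $i$. These are fixed subspaces, spanned by rational vectors, and
\[ \fh:=\fh_0=\fh_1\supseteq\fh_2\supseteq\cdots,\qquad[\fh_i,\fh_j]\subseteq\fh_{i+j},\qquad\fh_i\subseteq\fg_i. \]

By clearing denominators (Lemma \ref{lattice}) we obtain a fixed integer $Q\geq 1$ such that
\begin{equation}\label{congruence}
e^ze^{x+y}\Gamma=e^x\Gamma\qquad\text{for all }x\in D^{-1}\Z^m\text{ and }y,z\in Q\Z^m,
\end{equation}
and a fixed filtered nilmanifold $H/\Lambda$ of degree $\leq s$, with $H_{(i)}=\exp\fh_i$, whose Mal'cev basis lies in $Q\Z^m$. Since $h\in P(\fh)$, the map $g'(n):=e^{h(n)}$ is a polynomial sequence in $H$.\vspace{11pt}

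\textsc{Checking irrationality.} Fix a nonzero $i$-horizontal character $\xi$ of $H/\Lambda$. Its differential $\ell=\xi\circ\exp$ is a nonzero linear form on $\fh_i$. It kills $\fh_{i+1}$, and differentiating the relation $\xi([e^{tx},e^{t'y}])=0$ for $x\in\fh_r$, $y\in\fh_{i-r}$ shows that it kills $[\fh_r,\fh_{i-r}]$ for $0\leq r\leq i$. So $\ell$ kills every bracket in the spanning set of $\fh_i$ other than $Y_{i1},\dots,Y_{id_i}$, and the numbers $\ell(Y_{ij})$ are not all zero. They are rational, because $\ell$ is integer-valued on the Mal'cev basis vectors in $\fh_i$.

The linear map $P(\fh)\to\R$ which applies $\ell$ to the coefficient of $t^i$ vanishes on brackets. By \eqref{bch} it is a homomorphism for $*$. Apply it to the Taylor expansion of $g'$, which is the polynomial identity
\[ h(t)=\log g'_0*\Big(\tbinom t1\log g'_1\Big)*\cdots*\Big(\tbinom ts\log g'_s\Big). \]
The factors of index less than $i$ have degree less than $i$, and those of index greater than $i$ have coefficients in $\fh_{i+1}$. Hence $\ell(h_i)=\xi(g'_i)/i!$, that is,
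\[ \xi(g'_i)=\sum_{j=1}^{d_i}i!\,\ell(Y_{ij})\,\theta_{ij}. \]
Independence now gives $N^i\|\xi(g'_i)\|_{\R/\Z}\to\infty$. For fixed $A$ there are only finitely many characters of complexity at most $A$, so $g'$ is $(A,N)$-irrational for all large $k$.\vspace{11pt}

\textsc{Absorbing the outer factors.} Let $W:=\{e^x\Gamma:x\in D^{-1}\Z^m\}$ and $q:=DQ$. For $n\in\Z$ we have $\gamma(n)\in D^{-1}\Z^m$ and $\gamma(n+q)-\gamma(n)\in Q\Z^m$. Taking $z=0$ in \eqref{congruence}, we see that the fixed set $W$ is finite and that $e^{\gamma(n)}\Gamma\in W$ depends only on $n\bmod q$. Taking $y=0$, we see that the generators of $\Lambda$, and hence all its elements, fix each point of $W$. We may therefore define $\tilde F:H/\Lambda\times\Z/q\Z\times\R\to\C$ by
\[ \tilde F(x\Lambda,a,y):=F\big(\sigma(y)\,x\,e^{\gamma(a)}\Gamma\big),\qquad\sigma(y):=ce^{\beta(N\kappa(y))}. \]
By \eqref{u-form},
\[ u(n)=\tilde F(g'(n)\Lambda,\,n\bmod q,\,n/N)\qquad(n\in[N]). \]

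The polynomial $\beta(Ny)=\sum_iN^i\beta_iy^i$ has coefficients $O(1)$. So $\sigma$ takes values in a fixed compact set $B\subseteq G$, and is $O(1)$-Lipschitz for any fixed Riemannian metric on $G$. For each of the finitely many $w\in W$, the map $(b,x\Lambda)\mapsto bxw$ from $G\times H/\Lambda$ to $G/\Gamma$ is fixed and smooth, and hence Lipschitz on $B\times H/\Lambda$. Thus each $\tilde F(\cdot,a,\cdot)$ has Lipschitz norm $O(1)$. As $q$ is fixed, so does $\tilde F$.

Let $M$ be a fixed upper bound for this norm, for $q$, and for the complexity of $H/\Lambda$. None of these involves $A$. This proves Proposition \ref{irr}, and with it Theorem \ref{main}.\qed

\appendix

\section{Polynomial sequences and lattices}

The two lemmas below are standard; compare \cite[\S6, Appendix A]{gt-orbits} and \cite[Chapter 5]{cg}. We derive them from \eqref{bch} to keep the paper self-contained. Throughout, $G/\Gamma$ is a filtered nilmanifold of degree $\leq s$, and $\fg$ is identified with $\R^m$ as before.

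\begin{lemma}[Descriptions of polynomial sequences]\label{poly}
For $g:\Z\to G$ the following are equivalent:
\begin{itemize}
\item[(a)] $g$ has an expansion \eqref{taylor};
\item[(b)] $g(n)=e^{p(n)}$ for some $p\in P(\fg)$;
\item[(c)] $g$ is a polynomial sequence.
\end{itemize}
The expansion in \textup{(a)} is unique.
\end{lemma}

\begin{proof}
Uniqueness follows on setting $n=0,1,\dots,s$. The group $P(\fg)$ contains each $\binom ti\log g_i$, so (a) implies (b).

Let $P_j$ be the ideal of $P(\fg)$ defined by the conditions $p_i\in\fg_{i+j}$ for all $i$. Its members take values in $\fg_j$. If $p\in P_j$ then $p(t+a)-p(t)\in P_{j+1}$, and so $p(t+a)*(-p(t))\in P_{j+1}$ by \eqref{bch}. By induction on the number of derivatives, (b) implies (c).

Assume (c), and suppose that $g_j\in G_{(j)}$ have been chosen for $j<i$ so that $\tilde g(n):=\prod_{j<i}g_j^{\binom nj}$ agrees with $g$ at $0,\dots,i-1$. We have just shown that $\tilde g$ also satisfies (c). Modulo $G_{(i)}$, both sequences solve the recurrence $\partial_1^ix=\id$, whose solutions are determined by $i$ consecutive values. So they agree modulo $G_{(i)}$, and we can continue with $g_i:=\tilde g(i)^{-1}g(i)\in G_{(i)}$. At $i=s+1$ we obtain $g=\tilde g$, which is (a).
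\end{proof}

\begin{lemma}[Clearing denominators]\label{lattice}
\textup{(i)} For each integer $D\geq1$ there is an integer $Q\geq1$ satisfying \eqref{congruence}.

\textup{(ii)} Let $\fh_0=\fh_1\supseteq\fh_2\supseteq\cdots$ be subspaces spanned by rational vectors, with $\fh_i\subseteq\fg_i$ and $[\fh_i,\fh_j]\subseteq\fh_{i+j}$. For each integer $Q\geq1$ there is a filtered nilmanifold $H/\Lambda$ with $H_{(i)}=\exp\fh_i$ whose Mal'cev basis lies in $Q\Z^m$.
\end{lemma}

\begin{proof}
A bracket of length at least two involving $X_j$ lies in the span of $X_{j+1},\dots,X_m$. By \eqref{bch}, the $j$th coordinate of $\log(e^{t_1X_1}\cdots e^{t_mX_m})$ is therefore $t_j$ plus a rational polynomial in $t_1,\dots,t_{j-1}$. Solving for the $t_j$ in turn, we find that every $e^x$ is uniquely such a product, and that its \emph{Mal'cev coordinates} $t_j$ are rational polynomials in $x$. This applies to any basis with rational structure constants whose final segments include bases for the terms of the filtration.

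(i) The Mal'cev coordinates of $e^{-x}e^ze^{x+y}$ are rational polynomials in $(x,y,z)$, say of degree at most $r$ and with common denominator $D'$. They vanish when $y=z=0$, so every monomial contains a coordinate of $y$ or $z$. With $Q:=D'D^r$ they are integers for all $x,y,z$ as in \eqref{congruence}, and so $e^{-x}e^ze^{x+y}\in\Gamma$.

(ii) By \eqref{bch}, the sets $H_{(i)}:=\exp\fh_i$ form a filtration of the group $H:=\exp\fh_0$. Choose a basis $Z_1,\dots,Z_l\in Q\Z^m$ of $\fh_0$ in which each $\fh_i$ is spanned by a final segment. Its structure constants are rational. If $x,x'\in H$ have Mal'cev coordinates $t,t'$ for this basis, then those of $x(x')^{-1}$ are $t-t'$ plus rational multiples of monomials in $(t,t')$ of degree at least two. Replacing every $Z_j$ by $RZ_j$ multiplies the coefficients of degree $r$ by $R^{r-1}$. For a suitable positive integer $R$ all coefficients become integers, and the points with integer coordinates then form a discrete subgroup $\Lambda$.

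Right multiplication by $e^{aZ_j}$ adds $a$ to $t_j$ and leaves the earlier coordinates unchanged. Reducing the coordinates to $[0,1)$ in order shows that $\Lambda\cap H_{(i)}$ is cocompact in $H_{(i)}$ for every $i$.
\end{proof}

\end{document}
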